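\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The critical damping for semilinear wave equations]{The critical
damping for semilinear wave equations with asymptotically vanishing damping
term and convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} By results of Cabot and Frankel and of May, the
solutions of
\begin{equation*}
\ddot u+\gamma(t)\dot u+Au+f(u)=0
\end{equation*}
converge weakly to an equilibrium when the potential is convex and
$\gamma(t)=K/t^{\alpha}$ with $\alpha<1$. At the critical scale
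$\gamma(t)=K/t$, convergence for arbitrary convex potentials is now known to
require $K\geq3$. We determine the critical constant for the scalar wave
equations which motivate the problem, and we find that it depends on the
smoothness of $f$. For Neumann problems in dimension at most four, with $f$
nondecreasing and of H\"older class $\cC^p$, it equals $2$ if $p\leq1$,
$4/(p+1)$ if $1\leq p\leq3$, and $1$ if $p\geq3$. For smooth $f$ and in
dimension at most three, $K>1$ also suffices for Dirichlet conditions and
$x$-dependent nonlinearities. Below the threshold we construct bounded solutions
whose mean value is thrown back and forth forever by the decaying oscillations
of the wave.

\noindent\textbf{keywords}: Semilinear wave equation, asymptotically small
dissipation, convergence to equilibrium, critical damping, convex potential.

\noindent{\small\textbf{AMS classification numbers:}} 35B40, 35L71, 34G20.

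\section{Introduction and statement of results}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, endowed with a
probability measure $\mu$. We write $\|\cdot\|_r$ for the norm of
$L^r(\Omega,\mu)$ and $\langle.,.\rangle$ for the inner product of
$H=L^2(\Omega,\mu)$. As in \cite{CF} and \cite{M1}, $V$ is a Hilbert space with
dense injections $V\hookrightarrow H\hookrightarrow V'$, and $A:V\to V'$ is
associated with a continuous, symmetric and nonnegative form $a$. We suppose
that the following holds for some $q>2$.

\begin{itemize}
\item[(H1)] $V\hookrightarrow L^q$ and $\ker A=\R e$, where $e\in L^\infty$,
$e>0$ a.e. and $\|e\|_2=1$. Moreover $a(w,w)\geq c\|w\|_V^2$, with $c>0$,
whenever $\langle w,e\rangle=0$.
\item[(H2)] The function $f(x,s)$ is measurable in $x$, continuous and
nondecreasing in $s\in\R$, with $f(x,0)=0$ and $|f(x,s)|\leq C(1+|s|^{q-1})$.
\end{itemize}
The standard examples are $A=-\Delta$, or more generally
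$A=-\varrho^{-1}\operatorname{div}(\varrho\nabla\,\cdot\,)$, with Neumann
conditions, and $A=-\Delta-\lambda_1$ with Dirichlet conditions. Here $\varrho$
is a smooth positive function proportional to the density of $\mu$, and $q$ is
any exponent with $H^1(\Omega)\hookrightarrow L^q$. We speak of the
\emph{Neumann case} when $e\equiv1$ and $f$ does not depend on $x$.

Put $F(x,s)=\int_0^sf(x,y)dy$; the variable $x$ will usually be omitted. The
potential $\phi(v)=\frac12a(v,v)+\int F(v)d\mu$ is convex and $C^1$ on $V$,
and $\min\phi=0$. Its minimizers, the equilibria, are the functions $se$ with
$s$ in the closed interval
\[
I=\{s\in\R: f(se)=0\text{ a.e.}\}.
\]
We study the equation
\begin{equation}
\ddot u(t)+\gamma(t)\dot u(t)+Au(t)+f(u(t))=0,\quad t\geq1. \tag{E}
\end{equation}
A solution is a function $u\in C([1,+\infty[,V)\cap C^1([1,+\infty[,H)$ which
satisfies (E) in $V'$ and whose energy $\E=\frac12\|\dot u\|_2^2+\phi(u)$ obeys
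$\dot\E=-\gamma\|\dot u\|_2^2$. This covers the solutions considered in
\cite{CF} and \cite{M1}, and all finite energy solutions with
$f(u)\in L^1_{loc}(H)$. No boundedness is assumed.

When $I$ is not a point, the main question is whether $u$ selects one
equilibrium. For constant $\gamma$ this goes back to \cite{H}, \cite{Z} and
\cite{AA}. For $\gamma(t)=K/t^\alpha$ with $\alpha<1$, weak convergence was
proved by Cabot and Frankel \cite{CF} for bounded solutions, and by May
\cite{M1} for all solutions. The borderline case $\gamma(t)=K/t$ is also the
continuous model of Nesterov's method \cite{SBC}. For general convex potentials
it has recently been settled. The next statement collects results of
\cite{ACPR}, \cite{M2} ($K>3$), \cite{JR} ($K=3$, see also \cite{BFN}) and
\cite{Mo} ($K<3$).

\begin{theorem}[Attouch, Chbani, Peypouquet and Redont; May; Jang and Ryu;
Morteza]\label{th1}
Let $\Phi:\R^d\to\R$ be a $C^1$ convex function with a minimizer. If $K\geq3$,
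the solutions of $\ddot x+\frac Kt\dot x+\nabla\Phi(x)=0$ converge. If $0<K<3$,
some such function on $\R^2$ has an unbounded trajectory, and it can be chosen
$C^\infty$ if $K\leq2$.
\end{theorem}

These counterexamples yield divergent solutions of \emph{systems} of wave
equations, but they do not apply to a single equation. There the known
obstruction is due to Cabot, Engler and Gadat \cite{CEG}: in the Neumann case,
if $I$ is not a point and $K\leq1$, even solutions independent of $x$ fail to
converge. For scalar ordinary differential equations their necessary condition
is nearly sufficient \cite{C}. For the wave equation with a continuum of
equilibria, the range $1<K<3$ has, as far as we know, remained open. We show
that the threshold is governed by a new exponent.

From now on $\gamma\geq0$ is measurable, $t\gamma(t)$ is bounded, and
\[
K=\liminf_{t\to+\infty}t\gamma(t).
\]
If $p=k+\nu$ with $k$ a nonnegative integer and $0<\nu\leq1$, we write $\cC^p$
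for $C^{k,\nu}_{loc}(\R)$. Thus $\cC^1$ means locally Lipschitz.

\begin{theorem}\label{th2}
In the Neumann case, assume one of the following:
\begin{itemize}
\item[(i)] $\gamma(t)=K/t$ with $K\geq2$;
\item[(ii)] $f\in\cC^p$ with $1<p\leq3$ and $p+1\leq q$, and $K>\frac4{p+1}$.
\end{itemize}
Then every solution of (E) converges strongly in $V$ to an equilibrium.
\end{theorem}

\begin{theorem}\label{th3}
Assume (H1) and (H2) with $q\geq5$, and that $I$ is bounded. Assume that
$f(x,\cdot)$ is of class $C^4$, with derivatives bounded on bounded sets
uniformly in $x$. If $K>1$, every solution of (E) converges strongly in $V$ to
an equilibrium.
\end{theorem}

Theorem \ref{th2} is optimal. Let
$f_1(s)=\operatorname{sgn}(s)(|s|-1)_+$. For $p>1$, let $f_p\in\cC^p$ be an
odd, nondecreasing, globally Lipschitz function equal to $(s-1)_+^p$ on $[0,2]$.

\begin{theorem}\label{th4}
Let $\gamma(t)=K/t$.
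\begin{itemize}
\item[(i)] There is a positive function $\varrho\in C^\infty([0,\pi])$ such
that, for all $p\in[1,3[$ and all $K\in\,]1,\frac4{p+1}[$, the Neumann problem
for
\[
u_{tt}+\frac Kt u_t-\frac1\varrho(\varrho u_x)_x+f_p(u)=0\quad\text{on }]0,\pi[
\]
has a bounded solution which does not converge, even weakly.
\item[(ii)] For every $K\in\,]1,2[$, the same is true of the Neumann problem for
$u_{tt}+\frac Ktu_t-\Delta u+f_1(u)=0$ on the square $]0,\pi[^2$.
\end{itemize}
\end{theorem}

Example (i) extends to any dimension by adding inactive variables, and one may
take $q\geq4$ when $n\leq4$. So, in each dimension $n\leq4$, the critical
constant for the class of Neumann problems with $f\in\cC^p$ is
\[
K_c(p)=\begin{cases}2&\text{if }0<p\leq1,\\ 4/(p+1)&\text{if }1\leq p\leq3,\\
1&\text{if }p\geq3.\end{cases}
\]
For the equation in (ii), all solutions converge if and only if $K\geq2$. We do
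not decide the endpoint $K=4/(p+1)$ for $1<p<3$. For $n\geq5$ and smooth $f$,
Theorem \ref{th2} gives convergence when $K>2-4/n$, and we do not know whether
this is sharp.

The exponent has a simple interpretation. The oscillating part of $u$ has size
$t^{-K/2}$. Near an endpoint of $I$ it can therefore store a potential energy
$t^{-(p+1)K/2}$, while the mean value needs a kinetic energy $t^{-2}$ to cross
$I$.

Several tools are borrowed. The weighted energy estimate follows \cite{CEG},
\cite{CF}, \cite{M1} and \cite{ADR}, and the Lyapunov functions built on
$\Gamma$ below are of the type used in \cite{SBC} and \cite{AC}. Lemma
\ref{flat} is a Landau--Kolmogorov inequality, and Lemma \ref{static} uses the
argument behind Glaeser's inequality \cite{G}. The counterexamples are inspired
by the Fermi--Ulam model \cite{U} and by the nested interval construction of
oscillatory motions \cite{Mos}. They also use classical facts on algebraic
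frequencies \cite{Ca} and the Gelfand--Levitan theorem \cite{FY}.

\section{Proof of Theorem \ref{th2} and Theorem \ref{th3}}

We begin with estimates common to both theorems; in particular $K>1$. Let $u$ be
a solution. Write $u=me+w$ with $m=\langle u,e\rangle$, and set
\[
g=\int f(u)e\,d\mu,\qquad\kappa=\int|f(u)|e\,d\mu,\qquad G(s)=\phi(se).
\]
Then $\|w\|_V^2\leq C\phi(u)$ and
\begin{equation}\label{mean}
\ddot m+\gamma\dot m+g=0.
\end{equation}
The convex function $G$ vanishes exactly on $I$, and
$2G(m/2)\leq\phi(u)+\phi(-w)$ is bounded. Hence $\dist(m,I)$ is bounded.

\begin{lemma}\label{virial}
Let $I_0\subset I$ be a closed interval such that $\dist(m,I_0)$ is bounded, and
let $v(t)$ be the projection of $m(t)$ on $I_0$. Suppose that
$\langle\phi'(u),u-ve\rangle\geq\theta\phi(u)$ for large $t$, with $\theta>0$.
Then $\E(t)=O(t^{-r})$ for $0<r<\min(2,\frac{2\theta K}{\theta+2})$.
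\end{lemma}

\begin{proof}
Let $J=\langle u-ve,\dot u\rangle$. We have $|J|\leq C\sqrt\E$ and, since
$\dot v\dot m\geq0$,
$\dot J\leq\|\dot u\|_2^2-\gamma J-\theta\phi(u)$. Choose $b$ with
$r/\theta<b<K-r/2$ and put $X=t^r\E+bt^{r-1}J$. For large $t$,
\begin{align*}
\dot X&\leq t^{r-1}\Big[\big(\tfrac r2+b-t\gamma\big)\|\dot u\|_2^2
+(r-b\theta)\phi(u)\Big]+Ct^{r-2}|J|\\
&\leq-ct^{r-1}\E+Ct^{r-2}\sqrt\E\leq Ct^{r-3}.
\end{align*}
So $X$ is bounded above, while $X\geq\frac12t^r\E-Ct^{r-2}$.
\end{proof}

By convexity the lemma applies with $I_0=I$ and $\theta=1$. Thus $\E\to0$ and
$w\to0$ in $V$. It follows that $\dist(m,I)\to0$: use Jensen's inequality in
the Neumann case, and the continuity of $\phi$ when $I$ is bounded. If $I$ is a
point, both theorems are proved. Otherwise, after subtracting an equilibrium
from $u$, we may assume that
\[
[-2\delta,2\delta]\subset I\quad\text{for some }\delta>0.
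\]

\begin{lemma}\label{decay}
Let $\nu=q$ under the hypotheses of Theorem \ref{th2}, and $\nu=5$ under those
of Theorem \ref{th3}. For every $\eta>0$ and all large $t$,
\begin{equation}\label{Fk}
\int F(u)d\mu\leq\eta\kappa+C_\eta\|w\|_V^\nu.
\end{equation}
Moreover $\E(t)=O(t^{-r})$ for every $r<\min(2,K)$.
\end{lemma}

\begin{proof}
Take $t$ so large that $\dist(m,I)\leq\eta/2$. Where $|w|\leq\eta e/2$, we have
$F(u)\leq|f(u)|\dist(u,eI)\leq\eta e|f(u)|$. Elsewhere $\dist(u,eI)\leq2|w|$.
At such points $F(u)\leq C_\eta|w|^q$ in the Neumann case, because
$|w|>\eta/2$. In the other case $F(u)\leq C(|w|^5+|w|^q)$, because the
derivatives of $F(x,\cdot)$ vanish on $e(x)I$. This proves (\ref{Fk}).

Now let $I_0=\{s:[s-\delta,s+\delta]\subset I\}$. Then
$f(u)(u-ve)\geq\delta e|f(u)|$, so that
\[
\langle\phi'(u),u-ve\rangle\geq a(w,w)+\delta\kappa
\geq2\phi(u)-C\phi(u)^{\nu/2}.
\]
Lemma \ref{virial} therefore applies with every $\theta<2$.
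\end{proof}

It remains to show that $m$ converges. Define
\[
\Gamma(t)=\int_t^{+\infty}\exp\Big(-\int_t^s\gamma\Big)ds,\qquad
z=m+\Gamma\dot m,\qquad\cL=\Gamma^2G(m)+\tfrac12z^2.
\]
We have $ct\leq\Gamma(t)\leq Ct$, and $\dot\Gamma=\gamma\Gamma-1$ is bounded.
By (\ref{mean}),
\begin{gather}
\Gamma\dot m=z-m,\qquad\dot z=-\Gamma g,\label{zm}\\
\dot\cL=2\Gamma\dot\Gamma G(m)-\Gamma mg-\Gamma^2\dot m\,(g-G'(m)).\label{Ldot}
\end{gather}
Since $\int^{+\infty}dt/\Gamma=\infty$, convergence of $z$ implies convergence
of $m$. It is therefore enough to prove that
\begin{equation}\label{goal}
\int_1^{+\infty}t|g(t)|dt<\infty.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{th2} (i):} Here
$\dot\Gamma=1/(K-1)\leq1$. The nonnegative function
$\mathcal M=\Gamma^2\phi(u)+\frac12\|u+\Gamma\dot u\|_2^2$ satisfies, by
(\ref{Fk}) and for large $t$,
\[
\dot{\mathcal M}=2\Gamma\dot\Gamma\phi(u)-\Gamma\langle\phi'(u),u\rangle
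\leq2\Gamma\Big(\int F(u)d\mu-\delta\kappa\Big)
\leq-\delta\Gamma\kappa+Ct\E^{q/2}.
\]
The last term is integrable by Lemma \ref{decay}, since $q>2$. As
$|g|\leq\kappa$, we obtain (\ref{goal}).\qed\medskip

When $K<2$ the oscillations decay too slowly for $\mathcal M$ to stay bounded.
We use $\cL$ instead, and we must estimate the last term of (\ref{Ldot}), which
is the energy passed from $w$ to $m$. The smoothness of $f$ enters through the
following fact.

\begin{lemma}\label{flat}
Let $h\in\cC^p$ be nonnegative and monotone. For $s$ in a bounded set,
$0<\lambda\leq1$ and integers $0\leq j<p$,
\[
h(s\pm\lambda)\leq C(h(s)+\lambda^p),\qquad|h^{(j)}(s)|\leq Ch(s)^{1-j/p}.
\]
The constant depends only on $p$ and on a local $\cC^p$ norm of $h$.
\end{lemma}

\begin{proof}
The Taylor polynomial of $h$ at $s$ differs from $h$ by $O(\lambda^p)$ on
$[s-\lambda,s+\lambda]$. On one half of this interval $0\leq h\leq h(s)$. By
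equivalence of norms on polynomials of bounded degree,
$\lambda^j|h^{(j)}(s)|\leq C(h(s)+\lambda^p)$. This gives the first inequality,
and optimizing in $\lambda$ gives the second.
\end{proof}

Since $f(x,\cdot)$ vanishes near $0$, its positive and negative parts $f_\pm$
are as smooth as $f$. The lemma applies to them and to the two corresponding
parts of $F$.

Assume now the hypotheses of Theorem \ref{th2} (ii), so that $G=F$. Fix $r$ with
$\frac4{p+1}<r<\min(2,K)$ and let $\sigma=\frac{r(p+1)}4-1>0$. We work on
intervals $[T,2T]$ with $T$ large. By Lemma \ref{decay} we have there
$\|w\|_q\leq\rho/2$, where $\rho=C_1T^{-r/2}$. Note that
\begin{equation}\label{small}
T\rho^{(p+1)/2}\leq CT^{-\sigma},\qquad
T^2\rho^q\leq T^2\rho^{p+1}\leq CT^{-2\sigma}.
\end{equation}
The next lemma is the heart of the proof. Let $I_1=\{s:\dist(s,I)\leq1\}$.

\begin{lemma}\label{static}
There are continuous functions $R$ and $f_0$ on $I_1$, depending on $T$, such
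that $|f_0|\leq R$ and, on $[T,2T]$,
\begin{equation}\label{st1}
|g-f(m)|\leq R(m)+C\rho^q,\qquad|f(m)-f_0(m)|\leq C\kappa.
\end{equation}
Furthermore, for every $h\geq0$,
\begin{equation}\label{st2}
\int_{I_1\cap\{F\leq h\}}R(s)ds\leq
C(\log T)^2\big(\rho^{(p+1)/2}\sqrt h+\rho^{p+1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $B_\lambda(s)=f(s+\lambda)-f(s-\lambda)+\lambda f'(s)$. We claim that, for
$s\in I_1$ and $|y|\leq\lambda\leq1$,
\begin{equation}\label{taylor}
|f(s+y)-f(s)-f'(s)y|\leq C\big(\lambda^pB_\lambda(s)\big)^{1/2}.
\end{equation}
Only the points within distance $1$ of $\partial I$ matter, and they form a
bounded set. By monotonicity the left side is at most $B_\lambda(s)$. So it
suffices to bound it also by $C\lambda^p+C(\lambda^{p+1}f'(s))^{1/2}$. For
$p\leq2$ this is Taylor's formula. For $p>2$, the inequalities
$f'(s\pm\ell)\geq0$ give $|f''(s)|\leq f'(s)/\ell+C\ell^{p-2}$ for bounded
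$\ell>0$. Take $\ell=\max\{\lambda,(\lambda^{3-p}f'(s))^{1/2}\}$. Since
$p\leq3$ we have $\ell^{p-2}\leq\ell\lambda^{p-3}$, whence
$\lambda^2|f''(s)|\leq C\lambda^p+C(\lambda^{p+1}f'(s))^{1/2}$. This proves
(\ref{taylor}).

Since $\int w\,d\mu=0$, we have $g-f(m)=\int[f(m+w)-f(m)-f'(m)w]d\mu$. The set
$\{|w|>1/2\}$ contributes $O(\rho^q)$, and
$\mu\{|w|>\lambda/2\}\leq(\rho/\lambda)^q$. So the first part of (\ref{st1})
holds with
\[
R=C_2\sum_\lambda(\rho/\lambda)^q(\lambda^pB_\lambda)^{1/2},
\]
where $\lambda$ runs over the $O(\log T)$ numbers $2^i\rho\leq1$, $i\geq0$.

For (\ref{st2}) we may treat $f_+$ and $f_-$ separately. Consider
$f_+\not\equiv0$, and let $B_\lambda^+$ be the corresponding part of
$B_\lambda$. The relevant range of integration is $Y=[\max I-1,M]$, where $M$ is
the largest point of $I_1\cap\{F\leq h\}$. With $\epsilon=\rho^{p+1}$ and
$\ell=\log(f_++\epsilon)$,
\[
\int_Y\frac{B^+_\lambda(s)\,ds}{f_+(s+\lambda)+\epsilon}
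\leq\int_Y\big[\ell(s+\lambda)-\ell(s-\lambda)+\lambda\ell'(s)\big]ds
\leq C\lambda\log T.
\]
By Lemma \ref{flat} applied to the primitive of $f_+$,
\[
\int_Y(f_+(s+\lambda)+\epsilon)ds\leq F(M+\lambda)+2\epsilon
\leq C(h+\lambda^{p+1}).
\]
The Cauchy--Schwarz inequality yields
\[
\int_Y(\lambda^pB_\lambda^+)^{1/2}ds\leq
C(\log T)^{1/2}\big(\lambda^{(p+1)/2}\sqrt h+\lambda^{p+1}\big).
\]
Since $q\geq p+1$, summing over $\lambda$ gives (\ref{st2}).

Finally, Lemma \ref{flat} provides $C_0\geq1$ such that
$f(s)\leq C_0(f(s-\rho)+\rho^p)$ for $s\in I_1$, $s\geq0$. For these $s$ put
$f_0(s)=(f(s)-C_0f(s-\rho))_+$, and define $f_0$ symmetrically for $s\leq0$.
Then $|f_0|\leq\min(C_0\rho^p,B_\rho)\leq R$ if $C_2$ is large. If $m\geq0$, we
have $f(u)\geq f(m-\rho)\geq0$ on the set $\{|w|\leq\rho\}$, whose measure
exceeds $1/2$. Hence $0\leq f(m)-f_0(m)\leq C_0f(m-\rho)\leq2C_0\kappa$. The
case $m\leq0$ is symmetric.
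\end{proof}

\noindent\textbf{Proof of Theorem \ref{th2} (ii):} The set $\{|w|>\delta\}$
contributes $O(\rho^q)$ to $g$ and to $\kappa$. Outside it, $f(u)>0$ forces
$m>\delta$ and $f(u)<0$ forces $m<-\delta$. Therefore
\begin{equation}\label{sign}
mg\geq\delta\kappa-C(1+|m|)\rho^q,\qquad\text{and}\quad
g\geq-C\rho^q\ \text{ if }m\geq-\delta.
\end{equation}
We insert the first inequality into (\ref{Ldot}) and bound
$F(m)\leq\int F(u)d\mu$ by (\ref{Fk}). On $[T,2T]$ we get
\begin{equation}\label{Lin}
\dot\cL\leq-\tfrac\delta2\Gamma\kappa+CT\rho^q(1+|m|)-\Gamma^2\dot m\,(g-f(m)).
\end{equation}

Fix $T_0$ large and put $\Lambda(t)=1+m(T_0)^2+\sup_{[T_0,t]}\cL$. Let
$T=2^iT_0$ and $\Lambda=\Lambda(2T)$. By (\ref{zm}),
$|m(t)|\leq\max(|m(T_0)|,\sup_{[T_0,t]}|z|)$. Thus
\[
|m|+T|\dot m|+T\sqrt{F(m)}\leq C\sqrt\Lambda\quad\text{on }[T,2T].
\]
Let $S$ be the integral of $R$ over the interval $m([T,2T])$. By (\ref{st2})
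and (\ref{small}), $T^2S\leq CT^{-\sigma/2}\sqrt\Lambda$.

Given $t\in[T,2T]$, we cut $[T,t]$ into at most $C\sqrt\Lambda$ intervals on
each of which $m$ varies by at most $\delta$. Let $J$ be one of them. By
symmetry we may suppose that $m\geq-\delta$ on $J$. By (\ref{mean}) and
(\ref{sign}), the function $y(s)=\dot m(s)\exp\int_T^s\gamma$ satisfies
\[
y(s_2)\leq y(s_1)+v_0\quad\text{for }s_1\leq s_2\text{ in }J,\qquad
v_0=CT\rho^q.
\]
So $J$ splits into three consecutive intervals $J_1,J_2,J_3$, possibly empty,
with $\dot m>0$ on $J_1$, $|\dot m|\leq v_0$ on $J_2$ and $\dot m<0$ on $J_3$.

On $J_1$ and $J_3$ we take $m$ as the variable of integration. By (\ref{st1}),
\[
\int_{J_1\cup J_3}\Gamma^2|\dot m||g-f(m)|\leq CT^2S+CT^2\rho^q\int_J|\dot m|.
\]
On $J_2$ we write $g-f(m)=O(\kappa)-f_0(m)$. The product $\dot mf_0(m)$ is the
derivative of a function bounded by $S$, and the variation of $\Gamma^2$ is
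$O(T^2)$. An integration by parts gives
\[
\Big|\int_{J_2}\Gamma^2\dot m\,(g-f(m))\Big|\leq
CTv_0\int_{J_2}\Gamma\kappa+CT^2S.
\]
Here $Tv_0\leq CT^{-2\sigma}$. Adding these estimates over all the intervals
$J$, we deduce from (\ref{Lin}) that
\begin{equation}\label{block}
\cL(t)+\frac\delta4\int_T^t\Gamma\kappa\leq\cL(T)+CT^{-\sigma/2}\Lambda(2T),
\qquad T\leq t\leq2T.
\end{equation}
In particular $(1-CT^{-\sigma/2})\Lambda(2T)\leq\Lambda(T)$. Since
$\sum_i(2^iT_0)^{-\sigma/2}<\infty$, the function $\Lambda$ is bounded. Summing
(\ref{block}) over $i$ now gives (\ref{goal}).\qed\medskip

Outside the Neumann case, $g$ contains a term which is linear in $w$. We remove
it by integrating by parts in time.\smallskip

\noindent\textbf{Proof of Theorem \ref{th3}:} Fix $1<r<\min(2,K)$ and let now
$\rho=t^{-r/2}$. Then $1/t\leq\rho$, $t\rho^2\to0$, and $t\rho^4$ is integrable.
Put
\[
k=|G'(m)|=\int|f(me)|e\,d\mu,\qquad b=e\,\partial_sf(me).
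\]
The function $m$ is bounded, $mG'(m)\geq2\delta k$, and
$G(m)\leq k\dist(m,I)=o(k)$. Lemma \ref{flat} with $p=4$, Taylor's formula and
H\"older's inequality give
\begin{gather}
|\langle b,h\rangle|\leq Ck^{3/4}\|h\|_V,\qquad
|\langle\dot b,h\rangle|\leq C|\dot m|k^{1/2}\|h\|_V\qquad(h\in V),\label{b1}\\
g=G'(m)+\langle b,w\rangle+O(k^{1/2}\rho^2+\rho^4).\label{b2}
\end{gather}
In (\ref{b2}), the set $\{|w|>1\}$ contributes $O(\rho^q)$ by (H2). Young's
inequality then shows that $|g-G'(m)|\leq\eta k+C_\eta\rho^4$ for every
$\eta>0$. Hence (\ref{Ldot}) yields, for large $t$,
\begin{equation}\label{b3}
\dot\cL\leq-\delta\Gamma k+Ct\rho^4-\Gamma^2\dot m\langle b,w\rangle
+Ct^2|\dot m|(k^{1/2}\rho^2+\rho^4).
\end{equation}

Lemma \ref{flat} with $p=5$ shows that $F(me)\leq C(F(u)+|w|^5)$, and that
$|f|\leq CF^{4/5}$ on bounded sets. Since $L^{5/4}\hookrightarrow V'$, we infer
that $k+\|f(u)\|_{V'}\leq C\rho^{8/5}$. Let $W=A^{-1}\dot w$, the inverse being
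taken on the orthogonal complement of $e$. By (E),
\[
\|W\|_V\leq C\rho,\qquad
\|w+\dot W\|_V=\|\gamma W+A^{-1}(f(u)-ge)\|_V\leq C\rho^{8/5}.
\]
Set $Y=\Gamma^2\dot m\langle b,W\rangle$. The derivative of $\Gamma^2\dot m$ is
$O(t|\dot m|+t^2(k+\rho^4))$. Using (\ref{b1}), $|\dot m|\leq C\rho$ and
$k^{1/4}\leq C\rho^{2/5}$, we find
\[
\big|\dot Y+\Gamma^2\dot m\langle b,w\rangle\big|\leq
Ct^2|\dot m|k^{1/2}\rho^2+Ct^2\rho^{11/5}(k+\rho^4).
\]
Moreover $t|\dot m|\leq C(1+|z|)$, so $|Y|\leq Ct\rho^{11/5}(1+|z|)$. As
$t\rho^{11/5}\to0$, the function $\widetilde\cL=1+\cL-Y$ is at least
$\frac12(1+\cL)$ for large $t$. By (\ref{b3}) and Young's inequality,
\[
\frac d{dt}\widetilde\cL\leq-\frac\delta2\Gamma k+Ct\rho^4\widetilde\cL.
\]
Gronwall's lemma gives $\int^{+\infty}tk\,dt<\infty$. Since
$|g|\leq C(k+\rho^4)$, this implies (\ref{goal}).\qed

\section{Proof of Theorem \ref{th4}}

In this section $\gamma(t)=K/t$ with $1<K<2$, $f=f_p$, and $A$ is a Neumann
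operator of one of the two kinds in Theorem \ref{th4}. Put
$\|v\|_{(s)}=\|(1+A)^{s/2}v\|_2$. Then $\|\cdot\|_{(1)}$ is equivalent to the
norm of $V=H^1$, and $\|v\|_\infty\leq C_s\|v\|_{(s)}$ for $s>1$. Since $f$ is
globally Lipschitz, the Cauchy problem is well posed in $V\times H$ on
$]0,+\infty[$, in both time directions. By Duhamel's formula it preserves
$D(A^{s/2})\times D(A^{(s-1)/2})$ for $1\leq s\leq2$. All solutions are bounded
in $V$ on $[1,+\infty[$, because $I=[-1,1]$.

We first reduce the problem to the linear equation. By a \emph{free wave} we
mean a solution of $\ddot\psi+A\psi=0$ with mean zero such that $|\psi|\leq1$
and $\|\psi\|_{(5/4)}+\|\dot\psi\|_{(1/4)}$ is bounded. Given
$\beta\in\,]0,1-K/2[$, write
\[
\eta=T^{-\beta},\qquad L=T^{1-K/2-\beta}.
\]
We say that $\psi$ has \emph{isolated peaks} if there are such a $\beta$ and an
$\eps\in\,]0,1[$ with the following property. For every $c>0$, each sign
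$\varsigma=\pm1$ and all large $T$, some $t_*\in[T,(1+c)T]$ satisfies
\begin{gather}
\|\psi(t)\|_\infty\leq1-5\eta\quad\text{for }
LT^{-\eps}\leq|t-t_*|\leq LT^{\eps},\label{P1}\\
\int_{|t-t_*|\leq LT^{-\eps}}\mu\{\varsigma\psi(t)\geq1-\eta\}\,dt
\geq T^{\eps-1}(T/L)^p.\label{P2}
\end{gather}

\begin{lemma}\label{shoot}
If there is a free wave with isolated peaks, then (E) has a solution whose mean
value does not converge.
\end{lemma}

\begin{proof}
We shoot backward in time. Write $u=m+t^{-K/2}(\psi+y)$ and $Z=m-z$. Let
$s=1+\eps/12$ and $N=(\|A^{s/2}y\|_2^2+\|A^{(s-1)/2}\dot y\|_2^2)^{1/2}$, so
that $\|y\|_\infty\leq CN$. We have
\[
\ddot y+Ay=\frac{K(K-2)}{4t^2}(\psi+y)-t^{K/2}(f(u)-g),
\]
and therefore
\begin{equation}\label{N}
|\dot N|\leq Ct^{-2}(1+N)+t^{K/2}\|f(u)\|_{(s-1)}.
\end{equation}
On a time interval where $f(u)=0$, both $z$ and $t^{K-1}Z$ are constant.

Consider a family of solutions depending continuously, in $V\times H$, on a
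parameter in a compact interval. We say that it is in the state
$\mathcal S(\theta,\varsigma)$ if the range of $-\varsigma z(\theta)$ is exactly
$[2,3]$ and all its members satisfy
\begin{equation}\label{state}
N(\theta)\leq\theta^{-\beta-\eps/8},\qquad
\big|\varsigma Z(\theta)-\tfrac54(|z(\theta)|-1)\big|\leq\tfrac1{20}.
\end{equation}
In this case $-\frac45\leq\varsigma m(\theta)\leq-\frac9{20}$. We shall prove:

\smallskip\noindent$(*)$ \emph{There are $0<c_1<c_2<1$ and $\theta_*$ such that,
for $\theta\geq\theta_*$, every family in the state
$\mathcal S(\theta,\varsigma)$ has a subfamily in a state
$\mathcal S(\theta',-\varsigma)$ with $c_1\theta\leq\theta'\leq c_2\theta$.}
\smallskip

By symmetry, let $\varsigma=1$. Define $T$ and $c$ by $(\theta/T)^{K-1}=2.1$ and
$(1+c)^{K-1}=2.1/1.9$, and take $t_*$ as in (\ref{P1})--(\ref{P2}). Put
\[
t_\pm=t_*\pm LT^{-\eps},\qquad\theta'=(4/5)^{1/(K-1)}t_*,\qquad
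\alpha=t_*^{-K/2},\qquad h=\eta\alpha.
\]
Note that $h$ is comparable to $L/T$. All the estimates below are uniform in the
family as $T\to+\infty$.

\emph{Step 1: a criterion for the absence of contact.} Let
$t\in[\theta',t_-]\cup[t_+,\theta]$ and $d=\dist(t,[t_-,t_+])$. Suppose that,
for a fixed $c'>0$,
\begin{equation}\label{nocontact}
N(t)=o(\eta),\qquad-\tfrac9{10}\leq m(t)\leq1-\alpha+4h-c'd/T.
\end{equation}
Then $u(t)>-1$. Since $|t^{-K/2}-\alpha|\leq C\alpha|t-t_*|/T$, we also have
\[
u(t)\leq1+4h+o(h)-\alpha(1-\|\psi(t)\|_\infty)-c'd/(2T).
\]
If $|t-t_*|\leq LT^\eps$, (\ref{P1}) makes the right side smaller than $1$.
Otherwise $d/T$ is much larger than $h$, with the same conclusion. So
(\ref{nocontact}) implies $\|u(t)\|_\infty<1$.

\emph{Step 2: the approach.} Let $m^0(t)=z(\theta)+Z(\theta)(\theta/t)^{K-1}$.
By (\ref{state}), $m^0(t_+)\leq3/4$ when $z(\theta)=-2$, and $m^0(t_+)\geq3/2$
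when $z(\theta)=-3$. Define $\xi$ by $m^0(t_+)=1-\alpha+\xi h$, and pass to a
subfamily on which the range of $\xi$ is $[-3,3]$. Going backward from $\theta$,
and as long as $f(u)=0$, we have $m=m^0$ and $N\leq N(\theta)+C/T$. Thus
(\ref{nocontact}) holds. By continuity, $f(u)=0$ on all of $[t_+,\theta]$.

\emph{Step 3: the kick.} Let $[t_1,t_+]$ be the largest subinterval of
$[t_-,t_+]$ on which $|z|\leq4$ and $N\leq\eta T^{-\eps/16}$. There
$|\dot m|\leq C/T$ by (\ref{zm}), so that
\begin{equation}\label{layer}
u=1+\alpha(\psi-1)+\xi h+o(h).
\end{equation}
Hence $0\leq f(u)\leq4h$ and $z$ is nonincreasing in $t$. As $|z|\leq4$,
(\ref{zm}) gives $\int_{t_1}^{t_+}\|f(u)\|_1dt\leq C/T$. By the Cauchy--Schwarz
inequality,
\[
\int_{t_1}^{t_+}\|f(u)\|_2dt\leq C(hLT^{-\eps-1})^{1/2}\leq ChT^{-\eps/2}.
\]
On the other hand $\|f(u)\|_{(1)}\leq C$ and $1/h\leq CT$. Interpolation yields
\[
\int_{t_1}^{t_+}\|f(u)\|_{(s-1)}dt\leq C(hT^{-\eps/2})^{2-s}T^{s-1}
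\leq ChT^{-\eps/4}.
\]
We deduce from (\ref{N}) that
\begin{equation}\label{Nbound}
N\leq N(\theta)+C\eta T^{-\eps/4}\quad\text{on }[t_1,t_+].
\end{equation}
So the constraint on $N$ is never saturated: either $t_1=t_-$ or $z(t_1)=4$.

The quantity $\Phi=\max_{[t_-,t_+]}z$ depends continuously on the parameter. If
$\xi=-3$, then $f(u)=0$ by (\ref{layer}), and $\Phi\leq-2$. If $\xi=3$, then
$f(u)\geq h^p$ wherever $\psi\geq1-\eta$. In this case $t_1=t_-$ would give
$z(t_-)-z(t_+)\geq T^\eps/C$ by (\ref{P2}), which is impossible; hence
$\Phi\geq4$. We may therefore pass to a subfamily on which the range of $\Phi$
is $[2,3]$. For its members $t_1=t_-$ and $z(t_-)=\Phi$.

\emph{Step 4: the escape.} We have $m(t_-)=1-\alpha+\xi h+o(h)$. Going backward
from $t_-$ to $\theta'$, and as long as $f(u)=0$, we have
$\dot m=(\Phi-m)/\Gamma\geq c'/T$ and $m\geq\frac12-o(1)$. Moreover
(\ref{Nbound}) persists. So (\ref{nocontact}) holds again, and $f(u)=0$ on
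$[\theta',t_-]$. Consequently $z(\theta')=\Phi$ and
$Z(\theta')=\frac54(1-\Phi)+o(1)$. Finally,
\[
N(\theta')\leq\theta^{-\beta-\eps/8}+CT^{-\beta-\eps/4}
\leq(\theta')^{-\beta-\eps/8}.
\]
This proves $(*)$.

\emph{Step 5: conclusion.} For any large $\theta_0$, the data $y=\dot y=0$,
$z=-\lambda$, $Z=\frac54(\lambda-1)$ with $\lambda\in[2,3]$ define a family in
the state $\mathcal S(\theta_0,1)$. Iterating $(*)$, we obtain one solution and
times $\theta_0>\theta_1>\dots>\theta_J$ such that
\[
\theta_{j+1}\geq c_1\theta_j,\qquad(-1)^jm(\theta_j)\leq-\tfrac9{20},\qquad
\theta_J\in[c_1\theta_*,\theta_*].
\]
By (\ref{state}), its data at time $\theta_J$ are bounded in
$D(A^{s/2})\times D(A^{(s-1)/2})$, independently of $\theta_0$. They thus lie in
a compact subset of $V\times H$. Along a sequence $\theta_0\to+\infty$, these
solutions converge locally uniformly in time to a solution of (E). Its mean
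takes a value $\geq\frac9{20}$ and a value $\leq-\frac9{20}$ in every interval
$[t,t/c_1^2]$ with $t\geq\theta_*$.
\end{proof}

On the square, isolated peaks come from the rare alignments of algebraic
frequencies.\smallskip

\noindent\textbf{Proof of Theorem \ref{th4} (ii):} Let
$\omega=(\omega_1,\dots,\omega_8)$ list the square roots of
$1,2,5,10,13,26,65,130$. Each $\omega_i^2$ is a sum of two squares
$k_i^2+l_i^2$, so that
\[
\psi(t,x)=\frac18\sum_{i=1}^8\cos(k_ix_1)\cos(l_ix_2)\cos(\omega_it)
\]
is a free wave. We need two classical facts, valid for small $r>0$.
\begin{itemize}
\item[(a)] If $\dist(t\omega,\Z^8)\leq r$, then $|t|\leq Cr$ or
$|t|\geq r^{-7}/C$.
\item[(b)] For every $y\in\R^8$, each interval of length $Cr^{-7}$ contains a
time $t$ with $\dist(t\omega-y,\Z^8)\leq r$.
\end{itemize}
To see them, note that $\mathcal O=\sum\Z\omega_i$ is an order of the field
$\mathbb Q(\sqrt2,\sqrt5,\sqrt{13})$. Let
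$\iota_1=\mathrm{id},\iota_2,\dots,\iota_8$ be the embeddings of this field, and
let $\mathcal O^*$ be the dual of $\mathcal O$ for the trace form. In the basis
$(\iota_j\omega)_j$ of $\R^8$, the vector $t\omega$ has coordinates
$(t,0,\dots,0)$, and $\Z^8$ consists of the points $(\iota_j\xi)_j$ with
$\xi\in\mathcal O^*$. For $\xi\neq0$, the product of these coordinates is the
norm of $\xi$, which is bounded away from $0$. This gives (a). By Minkowski's
theorem there is $\zeta\in\mathcal O\setminus\{0\}$ with $|\zeta|\leq Cr^{-7}$
and $|\iota_j\zeta|\leq r$ for $j\geq2$. The sublattice $\zeta\mathcal O^*$ then
has a fundamental domain inside $[-Cr^{-7},Cr^{-7}]\times[-Cr,Cr]^7$. This gives
(b).

Take $\beta=(1-K/2)/4$ and $\eps=\beta/4$, so that $L=T^{3\beta}$. Since
$\eta^{-7/2}=o(T)$, (b) provides $t_*\in[T,(1+c)T]$ such that all the numbers
$\omega_it_*$ are within $\sqrt\eta/2$ of $2\pi\Z$ if $\varsigma=1$, or of
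$\pi+2\pi\Z$ if $\varsigma=-1$. Then $\varsigma\psi\geq1-\eta$ for
$|t-t_*|+|x|\leq\sqrt\eta/C$. So the left side of (\ref{P2}) is at least
$T^{-3\beta/2}/C$, while its right side is $T^{-11\beta/4}$ for $p=1$.

If $\|\psi(t)\|_\infty>1-5\eta$, then $|\cos\omega_it|>1-40\eta$ for all $i$.
Thus $(t-t_*)\omega/\pi$ is within $C\sqrt\eta$ of $\Z^8$. By (a), either
$|t-t_*|\leq1$ or $|t-t_*|\geq T^{7\beta/2}/C>LT^\eps$. This proves (\ref{P1}),
and Lemma \ref{shoot} applies.\qed\medskip

To reach the exponent $4/(p+1)$, a single short peak is too weak. We need long
and dense trains of peaks, and we obtain them by slightly detuning the
frequencies of a string.

We use the Gelfand--Levitan theorem in the following form
\cite[Section 1.5]{FY}. Let $0=\omega_0<\omega_1<\cdots$ and $\nu_k>0$ be such
that $k(\omega_k-k)$ and $k(\nu_k-\pi/2)$ are square summable. Then the
$\omega_k^2$ are the eigenvalues of an operator $-\partial_x^2+\mathcal V(x)$ on
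$]0,\pi[$ with Robin conditions. Its eigenfunctions are
\begin{equation}\label{GL1}
\varphi_k(x)=\cos\omega_kx+\int_0^xP(x,y)\cos\omega_ky\,dy,\qquad
\int_0^\pi\varphi_k^2dx=\nu_k.
\end{equation}
Here, with $\nu_0^0=\pi$ and $\nu_k^0=\pi/2$ for $k\geq1$, the kernel $P$ is the
solution of
\begin{gather}
P(x,y)+Q(x,y)+\int_0^xP(x,s)Q(s,y)ds=0,\label{GL2}\\
Q(x,y)=\sum_{k\geq0}\Big(\frac{\cos\omega_kx\cos\omega_ky}{\nu_k}
-\frac{\cos kx\cos ky}{\nu_k^0}\Big).\notag
\end{gather}

\noindent\textbf{Proof of Theorem \ref{th4} (i):}
\emph{Step 1: the signal at $x=0$.} Let $\tau_0=\pi$ and
$\tau_j=(2j^3+1)\tau_{j-1}$. Let $j_0$ be a large integer. For $j\geq j_0$ put
\[
U_j(t)=j^{-20}\sin^{2j^5}\Big(\frac{\pi t}{\tau_j}\Big)
\sin^2\Big(\frac{\pi t}{\tau_{j-1}}\Big)
=\sum_{l=0}^{2j^5}d_{j,l}\cos\frac{2\pi lt}{\tau_j},\qquad
U=\sum_{j\geq j_0}U_j.
\]
Clearly $|d_{j,l}|\leq2j^{-20}$. The odd integers
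$k_{j,l}=(2j^6+2l+1)^2\leq Cj^{12}$, where $j\geq j_0$ and $1\leq l\leq2j^5$,
are distinct. Call their set $\mathcal N$. Define $\omega_k=k+2\pi l/\tau_j$ if
$k=k_{j,l}$, and $\omega_k=k$ if $k\notin\mathcal N$. Let
\[
\chi(t)=\sum_{k\geq1}b_k\cos\omega_kt
=c_0\sum_{k\text{ odd},\,k\notin\mathcal N}\frac{\cos kt}{k^2}
-\sum_{j\geq j_0}\sum_{l=1}^{2j^5}d_{j,l}\cos(\omega_{k_{j,l}}t),
\]
where $c_0$ is determined by $\chi(0)=1$. Only odd $k$ occur and $U(0)=0$, so
\begin{equation}\label{envelope}
(-1)^\ell\chi(\ell\pi)=1-U(\ell\pi)\in[0,1]\qquad(\ell\in\Z).
\end{equation}
As $j_0\to\infty$, the sums $\sum_{k\in\mathcal N}1/k$ and
$\sum k_{j,l}|d_{j,l}|$ tend to $0$. Hence $\chi$ tends, in the Lipschitz norm
on $\R$, to the triangular wave equal to $1-2|t|/\pi$ on $[-\pi,\pi]$. For $j_0$
large, $\chi$ is therefore $1$-Lipschitz and monotone between consecutive
multiples of $\pi$.

\emph{Step 2: the string.} Take $\nu_k=\pi/2$ for $k\geq1$, and
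$1/\nu_0=1/\pi-1/10$. The differences $\omega_k-k$ decay faster than any power
of $k$, and their sum tends to $0$ as $j_0\to\infty$. So $Q$ is smooth, and we
can fix $j_0$ such that $-1/5\leq Q\leq0$. Solving (\ref{GL2}) by its Neumann
series, we see that $P$ is smooth and nonnegative. In particular
$\varphi_0=1+\int_0^xP(x,y)dy\geq1$.

Let $\varrho=\varphi_0^2$. The functions $\varphi_k/\varphi_0$ are the Neumann
eigenfunctions of $A=-\varrho^{-1}\partial_x(\varrho\,\partial_x)$, with
eigenvalues $\omega_k^2$. Define
\[
\psi(t,x)=\sum_{k\geq1}b_k\cos(\omega_kt)\,\varphi_k(x)/\varphi_0(x).
\]
By (\ref{GL1}) and the positivity of $P$, the value $\psi(t,x)$ is the mean of
$\chi$ with respect to a probability measure on $[t-x,t+x]$. Together with
(\ref{envelope}), this gives
\begin{gather}
\|\psi(t)\|_\infty\leq\max\{1-U(\ell\pi):|\ell\pi-t|\leq2\pi\},\label{up}\\
(-1)^\ell\psi(t,x)\geq1-U(\ell\pi)-|t-\ell\pi|-x.\label{low}
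\end{gather}
Since $\sum k^{5/2}b_k^2<\infty$, $\psi$ is a free wave. Neither $\varrho$ nor
$\psi$ depends on $p$ or $K$.

\emph{Step 3: choice of $t_*$.} Let $8\beta=2-(p+1)K/2>0$ and $\eps=\beta/8$.
Then $L\geq T^{3\beta}$. Let $j$ be the largest integer with
$\tau_j\leq LT^{\beta/4}$. It is of order $\log T/\log\log T$. Hence
$C^j=T^{o(1)}$, $\exp(-j^2)=o(\eta)$, and both $\tau_{j-1}$ and $\tau_j$ equal
$LT^{\beta/4+o(1)}$.

For $i>j$ we have $U_i(t)\leq i^{-20}\exp(-i^2)$, unless $t$ is within
$i^{-3/2}\tau_i$ of $(\Z+\frac12)\tau_i$. These exceptional intervals, enlarged
by $\tau_j\leq i^{-3}\tau_i$ on each side, cover a part of $[0,(1+c)T]$ of
measure at most $CT\sum_{i>j}i^{-3/2}=o(T)$. So $[T,(1+c)T]$ contains an
interval of length $2\tau_j$ on which $\sum_{i>j}U_i=o(\eta)$. Its middle half
contains a point $t'\in(\Z+\frac12)\tau_j$. The two numbers
$t'\pm\tau_{j-1}/2$ are consecutive multiples of $\tau_{j-1}$, and
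$\tau_{j-1}/\pi$ is odd. We let $t_*$ be the one for which
$(-1)^{t_*/\pi}=\varsigma$.

\emph{Step 4: the peaks are isolated.} For $|t-t_*|\leq\tau_{j-1}/2$, the factor
$\sin^{2j^5}(\pi t/\tau_j)$ is at least $\cos^{2j^5}(\pi/(2j^3+1))$, which tends
to $1$. Therefore
\begin{equation}\label{Uj}
U_j(t)=T^{-\beta/2+o(1)}\Big(\frac{t-t_*}L\Big)^2\qquad
\text{for }|t-t_*|\leq2LT^\eps.
\end{equation}
If also $|t-t_*|\geq\frac12LT^{-\eps}$, this is at least
$T^{-3\beta/4+o(1)}\geq5\eta$. Now (\ref{P1}) follows from (\ref{up}).

To prove (\ref{P2}), consider the times $t_\ell=t_*+2\pi\ell$ for the integers
$0\leq\ell\leq LT^{-\beta/2}$. By Step 3 and (\ref{Uj}),
$\sum_{i\geq j}U_i(t_\ell)=o(\eta)$. For $j_0\leq i<j$ we have
$t_*\in\tau_i\Z$. Hence $U_i(t_\ell)\leq i^{-20}\eta$ as soon as
\begin{equation}\label{bohr}
\dist(2\pi\ell/\tau_i,\Z)\leq\delta_i:=\pi^{-1}\eta^{1/(2i^5)}.
\end{equation}
For each such $i$, cut $\R/\Z$ into at most $2/\delta_i$ arcs of length at most
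$\delta_i$. Sort the integers $\ell$ according to the arcs which contain the
points $2\pi\ell/\tau_i$. Take a largest class and subtract its smallest
element. This shows that (\ref{bohr}) holds simultaneously in $i$ for at least
\[
LT^{-\beta/2}\prod_{j_0\leq i<j}(\delta_i/2)\geq LT^{-3\beta/2-o(1)}
\]
values of $\ell$. For these values $U(t_\ell)\leq\eta/2$, and (\ref{low}) gives
$\varsigma\psi\geq1-\eta$ on the set $|t-t_\ell|+x\leq\eta/2$. So the left side
of (\ref{P2}) is at least $LT^{-7\beta/2-o(1)}$. Since
$L^{p+1}T^{1-p}=T^{(7-p)\beta}\geq T^{4\beta}$, the right side of (\ref{P2}) is
at most $LT^{\eps-4\beta}=LT^{-31\beta/8}$. Thus $\psi$ has isolated peaks, and
Lemma \ref{shoot} completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AA} F. Alvarez and H. Attouch, Convergence and asymptotic stabilization
for some damped hyperbolic equations with non-isolated equilibria.
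\textit{ESAIM Control Optim. Calc. Var.} 6 (2001) 539-552.

\bibitem{AC} H. Attouch and A. Cabot, Asymptotic stabilization of inertial
gradient dynamics with time-dependent viscosity. \textit{J. Differential
Equations} 263 (2017) 5412-5458.

\bibitem{ACPR} H. Attouch, Z. Chbani, J. Peypouquet, and P. Redont, Fast
convergence of inertial dynamics and algorithms with asymptotic vanishing
viscosity. \textit{Math. Program.} 168 (2018) 123-175.

\bibitem{ADR} J.-F. Aujol, C. Dossal, and A. Rondepierre, Optimal convergence
rates for Nesterov acceleration. \textit{SIAM J. Optim.} 29 (2019) 3131-3153.

\bibitem{BFN} R.I. Bo\c t, J. Fadili, and D.-K. Nguyen, The iterates of
Nesterov's accelerated algorithm converge in the critical regimes.
arXiv:2510.22715.

\bibitem{CEG} A. Cabot, H. Engler, and S. Gadat, On the long time behavior of
second order differential equations with asymptotically small dissipation.
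\textit{Trans. Amer. Math. Soc.} 361 (2009) 5983-6017.

\bibitem{C} A. Cabot, H. Engler, and S. Gadat, Second-order differential
equations with asymptotically small dissipation and piecewise flat potentials.
\textit{Electron. J. Differential Equations}, Conf. 17 (2009) 33-38.

\bibitem{CF} A. Cabot and P. Frankel, Asymptotics for some semilinear hyperbolic
equations with non-autonomous damping. \textit{J. Differential Equations} 252
(2012) 294-322.

\bibitem{Ca} J.W.S. Cassels, \textit{An Introduction to Diophantine
Approximation}. Cambridge University Press, 1957.

\bibitem{FY} G. Freiling and V. Yurko, \textit{Inverse Sturm--Liouville Problems
and their Applications}. Nova Science Publishers, 2001.

\bibitem{G} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable.
\textit{Ann. Inst. Fourier} 13 (1963) 203-210.

\bibitem{H} A. Haraux, Asymptotics for some nonlinear hyperbolic equations with
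a one-dimensional set of rest points. \textit{Bol. Soc. Brasil. Mat.} 17 (1986)
51-65.

\bibitem{JR} U. Jang and E.K. Ryu, Point convergence of Nesterov's accelerated
gradient method: an AI-assisted proof. arXiv:2510.23513.

\bibitem{M1} R. May, Long time behavior for a semilinear hyperbolic equation
with asymptotically vanishing damping term and convex potential. \textit{J.
Math. Anal. Appl.} 430 (2015) 410-416.

\bibitem{M2} R. May, Asymptotic for a second-order evolution equation with
convex potential and vanishing damping term. \textit{Turkish J. Math.} 41 (2017)
681-685.

\bibitem{Mo} P. Morteza, The sharp damping threshold for point convergence of
Nesterov flow. arXiv:2612.10225.

\bibitem{Mos} J. Moser, \textit{Stable and Random Motions in Dynamical Systems}.
Princeton University Press, 1973.

\bibitem{SBC} W. Su, S. Boyd, and E.J. Cand\`es, A differential equation for
modeling Nesterov's accelerated gradient method: theory and insights. \textit{J.
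Mach. Learn. Res.} 17 (153) (2016) 1-43.

\bibitem{U} S. Ulam, On some statistical properties of dynamical systems.
\textit{Proc. Fourth Berkeley Sympos. Math. Statist. and Prob.}, Vol. III (1961)
315-320.

\bibitem{Z} E. Zuazua, Stability and decay for a class of nonlinear hyperbolic
problems. \textit{Asymptotic Anal.} 1 (1988) 161-185.

\end{thebibliography}
\end{document}
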